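\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[a4paper,margin=20ex]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem*{defin}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[Nonlocal equations with VMO coefficients]{Sobolev regularity for nonlocal equations with VMO coefficients by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nowak's theorem on higher Sobolev regularity for nonlinear nonlocal equations with VMO coefficients. It consists of one energy estimate for finite differences and the observation that the Gagliardo seminorm cannot concentrate on sets of small density. The coefficient is not frozen, and no maximal functions, covering arguments or earlier regularity theorems are used. The proof reaches every order of differentiability $t<\min\{2s,1\}$.
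\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $s\in(0,1)$, $n>2s$ and $\Lambda\geq1$, and let $\Omega\subset\R^n$ be open. We consider the equation
\begin{equation}\label{eq}
L_A^\Phi u=f \text{ in }\Omega,\qquad\text{where formally}\quad L_A^\Phi u(x)=p.v.\int_{\R^n}\frac{A(x,y)\,\Phi(u(x)-u(y))}{|x-y|^{n+2s}}\,dy .
\end{equation}
The coefficient $A$ belongs to the class $\mathcal L_0(\Lambda)$ of symmetric measurable functions on $\R^n\times\R^n$ with values in $[\Lambda^{-1},\Lambda]$. The nonlinearity $\Phi:\R\to\R$ satisfies
\begin{equation}\label{Phi}
\Phi(0)=0,\qquad \Lambda^{-1}\leq\frac{\Phi(\xi)-\Phi(\zeta)}{\xi-\zeta}\leq\Lambda\quad\text{for }\xi\neq\zeta .
\end{equation}
We write $W^{s,2}_c(\Omega)$ for the functions in $W^{s,2}(\R^n)$ whose support is a compact subset of $\Omega$. The following two notions are those of \cite{NV}.

\begin{defin}
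Let $f\in L^{2n/(n+2s)}_{loc}(\Omega)$. A weak solution of \eqref{eq} is a function $u\in W^{s,2}(\R^n)$ such that
\[
\int_{\R^n}\int_{\R^n}\frac{A(x,y)\,\Phi(u(x)-u(y))\,(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}\,dydx=\int_\Omega f\varphi\,dx\quad\text{for all }\varphi\in W^{s,2}_c(\Omega).
\]
\end{defin}

\begin{defin}
The coefficient $A$ is $(\delta,R)$-BMO in $\Omega$ if
\[
\fint_{B'\times B''}\Big|A-\fint_{B'\times B''}A\Big|\leq\delta
\]
whenever $B'$ and $B''$ are balls of equal radius inside a common ball $B\Subset\Omega$ of radius at most $R$. It is VMO in $\Omega$ if for each $\delta>0$ this holds with some $R>0$.
\end{defin}

We use only the following consequence of this definition:
\begin{equation}\label{T}
\fint_{B_r(z)}\fint_{B_r(z)}|A(x+h,y+h)-A(x,y)|\,dydx\leq\delta\qquad\text{if }|h|\leq r\leq R\text{ and }B_{2r}(z)\Subset\Omega .
\end{equation}
Every $(2^{-2n-1}\delta,2R)$-BMO coefficient satisfies \eqref{T}, as one sees by comparing both terms with the mean of $A$ over $B_{2r}(z)\times B_{2r}(z)$.

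\subsection{Main results}
Our purpose is to give an elementary proof of the following theorem.

\begin{thm}\label{main}
Let $p\in[2,\infty)$ and $s\leq t<\min\{2s,1\}$. Suppose that $A\in\mathcal L_0(\Lambda)$ is VMO in $\Omega$ and that $\Phi$ satisfies \eqref{Phi}. If $u\in W^{s,2}(\R^n)$ is a weak solution of \eqref{eq}, then
\[
f\in L^{\frac{np}{n+(2s-t)p}}_{loc}(\Omega)\implies u\in W^{t,p}_{loc}(\Omega).
\]
\end{thm}

This contains Nowak's theorem \cite[Theorem 1.1]{NV}, which is the same statement in the smaller range $s\leq t<\min\{2s(1-\frac1p),\,1-\frac{2-2s}{p}\}$.

\begin{rem}
For given $t$ and $p$ it suffices that \eqref{T} holds for one small $\delta=\delta(n,s,t,p,\Lambda)$ and some $R>0$, and the conclusion comes with an estimate. See Theorem \ref{quant}, which contains the small-BMO version \cite[Theorem 9.1]{NV}.
\end{rem}

The remaining main results of \cite{NV} are contained in the following corollary.

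\begin{cor}\label{cor}
Let $A,\Phi,u$ and $t$ be as in Theorem \ref{main}. Let $f\in L^m_{loc}(\Omega)$ with $\frac{2n}{n+2s}<m<\infty$, and put $\beta:=2s-\frac nm$.
\begin{itemize}
\item[(i)] If $\beta<t\leq\beta+\frac n2$, then $u\in W^{t,p}_{loc}(\Omega)$ for $p=\frac{n}{t-\beta}$.
\item[(ii)] If $t\leq\beta$, then $u\in W^{t,p}_{loc}(\Omega)$ for all $p\in(1,\infty)$.
\item[(iii)] If $0<\beta<1$, then $u\in C^\beta_{loc}(\Omega)$. If $\beta\geq1$, then $u\in C^\alpha_{loc}(\Omega)$ for all $\alpha\in(0,1)$.
\end{itemize}
\end{cor}

\subsection{Local elliptic equations with VMO coefficients}
For $\operatorname{div}(B\nabla u)=f$ with $B$ in VMO one has $W^{1,p}$ estimates \cite{DiF,CP}, but in general no gain of differentiability. Our proof shows one reason for the contrast. The density $|\nabla v|^p$ can be concentrated on the small set where $B$ is far from its local mean. The density $|v(x)-v(y)|^p|x-y|^{-n-tp}$ cannot be concentrated on a set of pairs $(x,y)$ that is sparse at the scale $|x-y|$. This holds for every function $v$, whether or not it solves an equation.

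\subsection{Previous results}
The proof in \cite{NV} compares $u$ with solutions of equations with frozen coefficients and transfers their regularity to $u$ by a covering argument in $\R^{2n}$. It relies on the self-improving property of Kuusi, Mingione and Sire \cite{KMS}, on the higher H\"older regularity of \cite{NH}, and on $H^{2s,p}$ estimates for the fractional Laplacian.

The range $t<\min\{2s,1\}$ was reached for linear equations in \cite{NI}, where the case of general $\Phi$ is posed as a question. Byun and Kim \cite{BK} obtained the corresponding range for equations of fractional $p$-Laplacian type with data in divergence form. Both works use covering arguments. Our contribution is thus the proof, more than the range of exponents. For linear equations with H\"older continuous or continuous coefficients, see \cite{MSY,FMSY}.

The simplest earlier approach that we know of is due to Diening and Nowak \cite{DN}. It is written for the fractional $p$-Laplacian with coefficients, which includes the case $\Phi(\xi)=\xi$, and was recently extended to subquadratic growth by Sen and Sk \cite{SS}. It replaces the covering argument by pointwise bounds for fractional sharp maximal functions. The coefficient is still frozen, so this scheme takes as input local boundedness, a self-improving estimate, and the higher H\"older regularity of the frozen equation, as in \cite{BLS}. None of these results is cited or reproved in our argument. Apart from measure theory, we use only the Sobolev embeddings, the Hahn--Banach theorem, and the invertibility of Lipschitz strongly monotone maps on a Hilbert space.

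\subsection{Approach}
Let $v$ be a cut-off version of $u$. The difference $w=v(\cdot+h)-v$ solves a linear equation with a measurable elliptic coefficient. The main error term in this equation carries the factor $A(x+h,y+h)-A(x,y)$. Testing with $|w|^{p-2}w$ and integrating in $h$ gives
\begin{equation}\label{idea}
[v]_{W^{t,p}(\R^n)}^p\leq C\int_{\R^n}\int_{\R^n}b(x,y)\,\frac{|v(x)-v(y)|^p}{|x-y|^{n+tp}}\,dydx+\text{data and lower order terms},
\end{equation}
where $b(x,y)$ is a weighted mean of $|A(x+h,y+h)-A(x,y)|$, concentrated on $|h|\approx|x-y|$. If $A$ is VMO, then $b$ is small on average near the diagonal. By the non-concentration property described above, this is enough to absorb the integral. To know that the integral is finite, we temporarily set $A=1$ in a thin strip around the diagonal.

The ingredients have the following origins. Nirenberg's method of translations was applied to nonlocal equations by Cozzi \cite{Cozzi} and by Brasco and Lindgren \cite{BL}. Testing with powers of differences in order to control second differences is the technique of Brasco, Lindgren and Schikorra \cite{BLS}, adapted to $L_A^\Phi$ in \cite{NH}. Condition \eqref{T} is an averaged form of the assumption on $A$ in \cite{NH}. Lemma \ref{marchaud} is the classical argument of Marchaud. The pairing of $W^{t,p}$ with $W^{2s-t,p'}$ is used in \cite{ABES}. Averaging over intermediate points, as in Lemma \ref{nonconc}, is familiar from comparability results for nonlocal energies \cite{DK,CS}. To our knowledge, the new point is the inequality \eqref{idea} together with its absorption, which lets the method of translations act directly on discontinuous coefficients.

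\subsection{Outline of the paper}
Section \ref{sec:sob} contains three lemmas on fractional Sobolev spaces that do not involve the equation. The energy estimate is proved in section \ref{sec:energy}. In section \ref{sec:apriori} we derive \eqref{idea} and turn it into an a priori estimate. The main results follow in section \ref{sec:proofs}.

\subsection{Some definitions and notation}
For functions $v$ on $\R^n$ and $F$ on $\R^{2n}$, and for $h\in\R^n$, we set
\[
Dv(x,y):=v(x)-v(y),\quad \tau_hv:=v(\cdot+h)-v,\quad F^h(x,y):=F(x+h,y+h),\quad \tau_hF:=F^h-F .
\]
Thus $\tau_hDv=D\tau_hv$. Double integrals without a domain are taken over $\R^{2n}$, and
\[
\|F\|_{\sigma,p}^p:=\iint\frac{|F|^p}{|x-y|^{n+\sigma p}}\,dydx,\qquad [v]_{\sigma,p}:=\|Dv\|_{\sigma,p},\qquad \langle F,\varphi\rangle:=\iint\frac{F\,D\varphi}{|x-y|^{n+2s}}\,dydx .
\]
In this notation, \eqref{eq} reads $\langle A\Phi(Du),\varphi\rangle=\int f\varphi\,dx$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$, $p'$ for the conjugate exponent, and $\chi_E$ for the characteristic function of $E$.

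In sections \ref{sec:sob}--\ref{sec:apriori} we fix
\begin{equation}\label{param}
2\leq p<\infty,\qquad s<t<\min\{2s,1\},\qquad \frac1q:=\frac1p+\frac{2s-t}{n},\qquad \gamma:=2(t-s)\in(0,1).
\end{equation}
The letter $C$ denotes constants that depend only on $n,s,t,p,\Lambda$, while $C_\varepsilon$ may also depend on $\varepsilon$.

\section{Fractional Sobolev spaces}\label{sec:sob}

For $\sigma\in(0,1)$ and an open set $U$, the space $W^{\sigma,p}(U)$ is given by the norm
\[
\|v\|_{W^{\sigma,p}(U)}:=\|v\|_{L^p(U)}+\|\chi_{U\times U}Dv\|_{\sigma,p}.
\]
We recall the standard embeddings. For (i) and (iii), see \cite[Theorems 2.4, 6.5 and 8.2]{Hitch}. For (ii), see \cite[Sections 2.3.2 and 2.7.1]{Tr}, with $W^{\sigma,r}=B^\sigma_{r,r}$. Part (iii) is needed only for Corollary \ref{cor}.

\begin{prop}\label{emb}
Let $\sigma\in(0,1)$ and $r\in(1,\infty)$.
\begin{itemize}
\item[(i)] If $\sigma r<n$, then $\|v\|_{nr/(n-\sigma r)}\leq c(n,\sigma,r)[v]_{\sigma,r}$ for all $v\in W^{\sigma,r}(\R^n)$.
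\item[(ii)] If $0<\widetilde\sigma\leq\sigma$, $r\leq\widetilde r<\infty$ and $\widetilde\sigma-\frac n{\widetilde r}\leq\sigma-\frac nr$, then $W^{\sigma,r}(\R^n)\hookrightarrow W^{\widetilde\sigma,\widetilde r}(\R^n)$.
\item[(iii)] If $\sigma r>n$, then $W^{\sigma,r}(B)\hookrightarrow C^{\sigma-n/r}(B)$ for every ball $B$.
\end{itemize}
\end{prop}

The first lemma puts a right-hand side in $L^q$ into divergence form.

\begin{lem}\label{div}
Let $\ell$ be a linear functional on $W^{s,2}_c(\R^n)$ with $|\ell(\varphi)|\leq L\|\varphi\|_{q'}$. Then there is a function $G$ on $\R^{2n}$ with $\|G\|_{t,p}\leq CL$ such that $\ell(\varphi)=\langle G,\varphi\rangle$ for all $\varphi\in W^{s,2}_c(\R^n)$, the integral being absolutely convergent.
\end{lem}

\begin{proof}
Put $\sigma:=2s-t$. Since $0<\sigma<s$ and $p'\leq2$, H\"older's inequality shows that $W^{s,2}_c(\R^n)\subset W^{\sigma,p'}(\R^n)$. Moreover, $\sigma p'<2s<n$ and $\frac1{q'}=\frac1{p'}-\frac\sigma n$. So Proposition \ref{emb}(i) gives $|\ell(\varphi)|\leq CL\|D\varphi\|_{\sigma,p'}$. By the Hahn--Banach theorem, the map $|x-y|^{-\sigma}D\varphi\mapsto\ell(\varphi)$ extends to a functional of norm at most $CL$ on $L^{p'}(\R^{2n},|x-y|^{-n}dydx)$. It is represented by a function $\widetilde G$ in the corresponding $L^p$ space. Take $G:=|x-y|^t\,\widetilde G$.
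\end{proof}

The second lemma passes from second differences to first differences.

\begin{lem}\label{marchaud}
Let $v\in L^p(\R^n)$ and $r_0>0$, and let $E\geq0$ be measurable. If
\[
\|\tau_h\tau_hv\|_p\leq(1-2^{t-1})\|\tau_hv\|_p+|h|^tE(h)\qquad\text{for }0<|h|<r_0,
\]
then
\[
[v]_{t,p}^p\leq C\int_{|h|<r_0}E(h)^p\frac{dh}{|h|^n}+Cr_0^{-tp}\|v\|_p^p .
\]
\end{lem}

\begin{proof}
For $|h|\geq r_0$ the hypothesis holds with $E(h):=4|h|^{-t}\|v\|_p$. Since $2\tau_h=\tau_{2h}-\tau_h\tau_h$, we obtain
\[
(1+2^{t-1})\|\tau_hv\|_p\leq\|\tau_{2h}v\|_p+|h|^tE(h)\qquad\text{for all }h\neq0 .
\]
For $\rho>0$, the number $I_\rho:=\big(\int_{|h|>\rho}\|\tau_hv\|_p^p\,|h|^{-n-tp}dh\big)^{1/p}$ is finite. Minkowski's inequality and a change of variables give
\[
(1+2^{t-1})I_\rho\leq2^tI_{2\rho}+\Big(\int_{\R^n}E(h)^p\frac{dh}{|h|^n}\Big)^{1/p}.
\]
As $I_{2\rho}\leq I_\rho$ and $2^t<1+2^{t-1}$, the first term on the right can be absorbed. Finally, $I_\rho\to[v]_{t,p}$ as $\rho\to0$.
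\end{proof}

The third lemma is the non-concentration property. Up to a small error, a bounded weight in the Gagliardo seminorm may be replaced by its local averages.

\begin{lem}\label{nonconc}
Let $0<\kappa\leq\frac18$ and let $b:\R^{2n}\to[0,L]$ be measurable. Denote by $b_\kappa(x,y)$ the mean of $b$ over $B_{2\kappa|x-y|}(x)\times B_{2\kappa|x-y|}(y)$. Then every $v\in W^{t,p}(\R^n)$ satisfies
\[
\iint\frac{b\,|Dv|^p}{|x-y|^{n+tp}}\,dydx\leq CL\kappa^{tp}[v]_{t,p}^p+C\iint\frac{b_\kappa\,|Dv|^p}{|x-y|^{n+tp}}\,dydx .
\]
\end{lem}

\begin{proof}
Write $d:=|x-y|$. We average the inequality
\[
|Dv(x,y)|^p\leq3^{p-1}\big(|Dv(x,x')|^p+|Dv(x',y')|^p+|Dv(y',y)|^p\big)
\]
over $x'\in B_{\kappa d}(x)$ and $y'\in B_{\kappa d}(y)$, and then integrate it against $b(x,y)d^{-n-tp}\,dydx$. By Fubini's theorem, the first term contributes at most
\[
CL\iint|Dv(x,x')|^p\bigg(\int_{|x-y|>|x-x'|/\kappa}\frac{dy}{\kappa^n|x-y|^{2n+tp}}\bigg)dx'dx\leq CL\kappa^{tp}[v]_{t,p}^p .
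\]
The same bound holds for the third term. In the middle term, $d':=|x'-y'|$ lies between $d/2$ and $3d/2$. Hence, for fixed $(x',y')$, the pair $(x,y)$ lies in $B_{2\kappa d'}(x')\times B_{2\kappa d'}(y')$. The total weight of $|Dv(x',y')|^p$ is therefore at most
\[
\frac{C}{(d')^{n+tp}(\kappa d')^{2n}}\int_{B_{2\kappa d'}(x')}\int_{B_{2\kappa d'}(y')}b\,dydx\leq\frac{C\,b_\kappa(x',y')}{|x'-y'|^{n+tp}} .\qedhere
\]
\end{proof}

\section{An energy estimate}\label{sec:energy}

For $h\neq0$ and $x\neq y$ we define the weight
\[
k_h(x,y):=\min\bigg\{\Big(\frac{|x-y|}{|h|}\Big)^{\gamma},\Big(\frac{|h|}{|x-y|}\Big)^{2s-t}\bigg\}.
\]
Both exponents are positive because $s<t<2s$. In polar coordinates we therefore find
\begin{equation}\label{k}
\int_{\R^n}k_h(x,y)\frac{dy}{|x-y|^n}=\int_{\R^n}k_h(x,y)\frac{dh}{|h|^n}=|S^{n-1}|\Big(\frac1\gamma+\frac1{2s-t}\Big)\leq C .
\end{equation}

\begin{lem}\label{energy}
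Let $a:\R^{2n}\to[\Lambda^{-2},\Lambda^2]$ and $H:\R^{2n}\to\R$ be measurable, and let $w\in W^{s,2}_c(\R^n)\cap L^p(\R^n)$. Suppose that
\[
\langle aDw,\varphi\rangle=\langle H,\varphi\rangle\qquad\text{for all }\varphi\in W^{s,2}_c(\R^n),
\]
with absolutely convergent integrals. Then for all $h\neq0$ and $\varepsilon>0$,
\[
\|\tau_hw\|_p\leq\varepsilon\|w\|_p+C_\varepsilon|h|^t\,\|k_h^{1/p}H\|_{t,p}.
\]
\end{lem}

\begin{proof}
For $N\in\mathbb N$, the function $\varphi:=\min\{|w|,N\}^{p-2}w$ is a Lipschitz function of $w$ and belongs to $W^{s,2}_c(\R^n)$. Put $M:=|w(x)|+|w(y)|$ and $\lambda:=|h|/|x-y|$. Then
\[
D\varphi=\mu\,Dw\qquad\text{with}\qquad0\leq\mu\leq(p-1)M^{p-2}.
\]
Where $\lambda\geq1$, we have $\lambda^{2s}=k_h\lambda^{2t}$, and Young's inequality gives
\[
\lambda^{2s}|H\,D\varphi|\leq\tfrac12\lambda^{2s}a\mu|Dw|^2+Ck_h\,(\lambda^t|H|)^2M^{p-2}.
\]
Where $\lambda<1$, we have $\lambda^{2s}=k_h\lambda^t$, and $|Dw|\leq M$ gives
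\[
\lambda^{2s}|H\,D\varphi|\leq Ck_h\,(\lambda^t|H|)\,M^{p-1}.
\]
By Young's inequality again, in both cases
\[
\lambda^{2s}|H\,D\varphi|\leq\tfrac12\lambda^{2s}a\,Dw\,D\varphi+\varepsilon k_hM^p+C_\varepsilon k_h\lambda^{tp}|H|^p .
\]
We integrate this against $|x-y|^{-n}dydx$ and use the equation and \eqref{k}. Since $\langle aDw,\varphi\rangle$ is finite, we can absorb the first term on the right and get
\[
|h|^{2s}\langle aDw,\varphi\rangle\leq C\varepsilon\|w\|_p^p+C_\varepsilon|h|^{tp}\|k_h^{1/p}H\|_{t,p}^p .
\]
Now let $N\to\infty$. Fatou's lemma and the inequality $(|\xi|^{p-2}\xi-|\zeta|^{p-2}\zeta)(\xi-\zeta)\geq2^{2-p}|\xi-\zeta|^p$ yield
\begin{equation}\label{en}
|h|^{2s}\iint\frac{|Dw|^p}{|x-y|^{n+2s}}\,dydx\leq C\varepsilon\|w\|_p^p+C_\varepsilon|h|^{tp}\|k_h^{1/p}H\|_{t,p}^p .
\end{equation}
Finally, average $|\tau_hw(x)|^p\leq2^{p-1}(|Dw(x+h,y)|^p+|Dw(x,y)|^p)$ over $y\in B_{|h|}(x)$ and integrate in $x$. This gives
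\[
\|\tau_hw\|_p^p\leq\frac{C}{|h|^n}\iint_{|x-y|<2|h|}|Dw|^p\,dydx,
\]
which is at most $C$ times the left-hand side of \eqref{en}. The claim follows by taking $p$-th roots and renaming $\varepsilon$.
\end{proof}

\section{An a priori estimate}\label{sec:apriori}

The next proposition raises the order of differentiability from $\alpha:=t-\gamma/p$ to $t$. Note that $\alpha\geq s$, with equality for $p=2$.

\begin{prop}\label{apriori}
There is $\delta=\delta(n,s,t,p,\Lambda)>0$ with the following property. Let $U\subset\R^n$ be open and bounded, and let $\eta\in C_0^\infty(U)$ with $0\leq\eta\leq1$. Let $\Phi$ satisfy \eqref{Phi}, and let $A\in\mathcal L_0(\Lambda)$ satisfy \eqref{T} in $U$ for some $R>0$. Assume also that, for some $\rho>0$,
\begin{equation}\label{strip}
A(x,y)=1\qquad\text{whenever }|x-y|<\rho .
\end{equation}
If $f\in L^q(U)$ and $u\in W^{s,2}(\R^n)\cap W^{\alpha,p}(U)$ is a weak solution of $L_A^\Phi u=f$ in $U$, then
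\[
\|\eta^2u\|_{W^{t,p}(\R^n)}\leq KT,\qquad\text{where}\quad T:=\|u\|_{W^{\alpha,p}(U)}+[u]_{s,2}+\|f\|_{L^q(U)} .
\]
The constant $K$ depends only on $n,s,t,p,\Lambda,R,U,\eta$. In particular, it does not depend on $\rho$.
\end{prop}

\begin{proof}
The value of $K$ may change from line to line. Let $S:=\operatorname{supp}\eta$ and
\[
r_0:=\min\{R,\tfrac14\operatorname{dist}(S,\R^n\setminus U)\},\qquad v:=\eta^2u,\qquad\theta(x,y):=\eta(x)\eta(y).
\]
Then $v\in W^{s,2}_c(\R^n)$ and $\|v\|_p\leq T$.

\smallskip
\emph{Step 1: Localization.} Every function $\psi$ satisfies
\begin{equation}\label{product}
D(\eta^2\psi)=\theta\,D\psi+\big((\eta\psi)(x)+(\eta\psi)(y)\big)D\eta .
\end{equation}
Take $\psi=u$. Since $|D\eta|\leq K\min\{|x-y|,1\}$ and $0<t<1$, we obtain
\begin{equation}\label{G0}
\theta\,Du=Dv-G_0\qquad\text{with}\qquad\|G_0\|_{t,p}\leq K\|\eta u\|_p\leq KT .
\end{equation}
Next, put $F:=\theta A\Phi(Du)$. For $\varphi\in W^{s,2}_c(\R^n)$ we test the equation with $\eta^2\varphi$. By \eqref{product} with $\psi=\varphi$,
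\[
|\langle F,\varphi\rangle|\leq\int_S\big(|f|+2\Lambda^2g\big)|\varphi|\,dx,\qquad\text{where}\quad g(x):=\int_{\R^n}\frac{|Du|\,|D\eta|}{|x-y|^{n+2s}}\,dy .
\]
For $x\in S$ we apply H\"older's inequality separately to $y\in U$, using $1+\alpha-2s>0$, and to $y\notin U$, using $|x-y|\geq r_0$. This gives
\[
g(x)\leq K\bigg(\int_U\frac{|Du|^p}{|x-y|^{n+\alpha p}}\,dy\bigg)^{1/p}+K|u(x)|+K\|u\|_{2n/(n-2s)} .
\]
Hence $\|g\|_{L^p(S)}\leq KT$ by Proposition \ref{emb}(i). As $q<p$, it follows that $|\langle F,\varphi\rangle|\leq KT\|\varphi\|_{q'}$. Lemma \ref{div} provides a function $G_1$ with
\begin{equation}\label{G1}
\|G_1\|_{t,p}\leq KT,\qquad\langle F,\varphi\rangle=\langle G_1,\varphi\rangle\quad\text{for all }\varphi\in W^{s,2}_c(\R^n).
\end{equation}

\emph{Step 2: The equation for $\tau_hv$.} Let $0<|h|<r_0$. By \eqref{Phi}, we can write $A^h\,\tau_h(\Phi(Du))=a\,\tau_hDu$ with a measurable function $a$ taking values in $[\Lambda^{-2},\Lambda^2]$. The discrete product rule and \eqref{G0} give
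\begin{align*}
\tau_hF&=a\,\theta^h\,\tau_hDu+\big(A^h\,\tau_h\theta+\theta\,\tau_hA\big)\Phi(Du),\\
\theta^h\,\tau_hDu&=D\tau_hv-\tau_hG_0-(\tau_h\theta)Du .
\end{align*}
Using $\tau_{-h}\varphi$ in \eqref{G1}, we have $\langle\tau_hF,\varphi\rangle=\langle\tau_hG_1,\varphi\rangle$. Therefore
\begin{equation}\label{lin}
\langle aD\tau_hv,\varphi\rangle=\langle H_h,\varphi\rangle\qquad\text{for all }\varphi\in W^{s,2}_c(\R^n),
\end{equation}
where
\begin{align*}
H_h&:=\tau_hG_1+aD\tau_hv-\tau_hF\\
&\phantom{:}=\tau_hG_1+a\,\tau_hG_0+(\tau_h\theta)\big(aDu-A^h\Phi(Du)\big)-\theta\,(\tau_hA)\,\Phi(Du).
\end{align*}
The first expression for $H_h$ shows that the integrals in \eqref{lin} converge absolutely. To estimate the second, note that $|\tau_h\theta|\leq K|h|\chi_{U\times U}$ and that $\theta|\Phi(Du)|\leq\Lambda(|Dv|+|G_0|)\chi_{S\times S}$ by \eqref{G0}. With $G:=|G_0|+|G_1|$, we find
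\begin{equation}\label{H}
|H_h|\leq\widetilde H_h:=C(G+G^h)+K|h|\,|Du|\,\chi_{U\times U}+\Lambda|\tau_hA|\,|Dv|\,\chi_{S\times S}.
\end{equation}

\emph{Step 3: Integration in $h$.} We apply Lemma \ref{energy} to \eqref{lin}, with $w=\tau_hv$ and $\varepsilon=1-2^{t-1}$. Lemma \ref{marchaud} then gives
\[
[v]_{t,p}^p\leq C\int_{|h|<r_0}\bigg(\iint\frac{k_h\,\widetilde H_h^p}{|x-y|^{n+tp}}\,dydx\bigg)\frac{dh}{|h|^n}+KT^p .
\]
We treat the terms of \eqref{H} in turn. Since $k_h(x,y)$ depends only on $h$ and $x-y$, the terms $G$ and $G^h$ contribute equally. By \eqref{k}, their contribution is at most $C\|G\|_{t,p}^p\leq KT^p$. For the next term we use $k_h\leq|x-y|^\gamma|h|^{-\gamma}$, $\gamma<p$ and $tp-\gamma=\alpha p$. Its contribution is at most
\[
K\int_{|h|<r_0}|h|^{p-\gamma}\frac{dh}{|h|^n}\int_U\int_U\frac{|Du|^p}{|x-y|^{n+\alpha p}}\,dydx\leq KT^p .
\]
In the last term we use $|\tau_hA|^p\leq\Lambda^{p-1}|\tau_hA|$. Altogether,
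\begin{equation}\label{key}
[v]_{t,p}^p\leq C\iint\frac{b\,|Dv|^p}{|x-y|^{n+tp}}\,dydx+KT^p,\qquad b:=\chi_{S\times S}\int_{\R^n}|\tau_hA|\,k_h\,\frac{dh}{|h|^n}.
\end{equation}
By \eqref{k} we have $0\leq b\leq C$, and by \eqref{strip} we have $b=0$ for $|x-y|<\rho$. Since $v\in L^p(\R^n)$, the right-hand side of \eqref{key} is finite. Thus $[v]_{t,p}<\infty$. This is the only use of \eqref{strip}.

\smallskip
\emph{Step 4: Absorption.} Let $\kappa\in(0,\frac18]$. We claim that the averages from Lemma \ref{nonconc} satisfy
\begin{equation}\label{small}
b_\kappa(x,y)\leq C\big(\kappa^{-4n}\delta+\kappa^\gamma\big)\qquad\text{if }0<d:=|x-y|<\kappa r_0 .
\end{equation}
Put $r:=d/\kappa<r_0$ and $Q:=B_{2\kappa d}(x)\times B_{2\kappa d}(y)$. Then $Q\subset B_r(x)\times B_r(x)$ and $|B_r(x)|^2\leq\kappa^{-4n}|Q|$. If $B_r(x)$ does not meet $S$, then $b_\kappa(x,y)=0$. Otherwise $B_{2r}(x)\Subset U$, and \eqref{T} gives
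\[
\fint_Q|\tau_hA|\leq\kappa^{-4n}\delta\qquad\text{for }|h|\leq r .
\]
For $(x',y')\in Q$ we have $d/2\leq|x'-y'|\leq3d/2$, and so $k_h(x',y')\leq Ck_h(x,y)$. Consequently,
\[
b_\kappa(x,y)\leq C\kappa^{-4n}\delta\int_{|h|\leq r}k_h(x,y)\frac{dh}{|h|^n}+C\int_{|h|>r}\Big(\frac d{|h|}\Big)^\gamma\frac{dh}{|h|^n},
\]
and \eqref{small} follows from \eqref{k}.

We now insert Lemma \ref{nonconc} into \eqref{key}. For $|x-y|<\kappa r_0$ we use \eqref{small}, and elsewhere we use $b_\kappa\leq C$. The result is
\[
[v]_{t,p}^p\leq C\big(\kappa^{tp}+\kappa^\gamma+\kappa^{-4n}\delta\big)[v]_{t,p}^p+C(\kappa r_0)^{-tp}\|v\|_p^p+KT^p .
\]
Choose first $\kappa$ and then $\delta$, both depending only on $n,s,t,p,\Lambda$, so that the factor in front of $[v]_{t,p}^p$ on the right is at most $\frac12$. Since $[v]_{t,p}$ is finite, we conclude that $[v]_{t,p}\leq KT$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

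It remains to iterate Proposition \ref{apriori} and to remove the assumption \eqref{strip}.

\begin{thm}\label{quant}
Let $p\in[2,\infty)$, $s\leq t<\min\{2s,1\}$ and $q:=\frac{np}{n+(2s-t)p}$. There is $\delta=\delta(n,s,t,p,\Lambda)>0$ with the following property. Suppose that $A\in\mathcal L_0(\Lambda)$ satisfies \eqref{T} in $\Omega$ for some $R>0$, that $\Phi$ satisfies \eqref{Phi}, and that $f\in L^q_{loc}(\Omega)$. Then every weak solution $u\in W^{s,2}(\R^n)$ of \eqref{eq} belongs to $W^{t,p}_{loc}(\Omega)$. For all open sets $\Omega'\Subset\Omega''\Subset\Omega$,
\begin{equation}\label{final}
\|u\|_{W^{t,p}(\Omega')}\leq K\big([u]_{s,2}+\|f\|_{L^q(\Omega'')}\big),
\end{equation}
where $K=K(n,s,t,p,\Lambda,R,\Omega',\Omega'')$.
\end{thm}

\begin{proof}
In the first two steps we assume that $t>s$.

\smallskip
\emph{Step 1: Iteration.} Suppose that $A$ also satisfies \eqref{strip}. With $\gamma=2(t-s)$, define
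\[
p_0:=2,\qquad p_{i+1}:=\min\{(1+\gamma/n)p_i,\,p\},\qquad\alpha_i:=t-\gamma/p_i,
\]
and let $l$ be the first index with $p_l=p$. We have $\alpha_{i+1}-\frac n{p_{i+1}}=t-\frac{n+\gamma}{p_{i+1}}\leq t-\frac n{p_i}$. So by Proposition \ref{emb}(ii),
\begin{equation}\label{chain}
W^{t,p_i}(\R^n)\hookrightarrow W^{\alpha_{i+1},p_{i+1}}(\R^n).
\end{equation}
Let $\delta$ be the smallest of the numbers that Proposition \ref{apriori} provides for $p_0,\dots,p_l$. The exponents $q_i$ associated with $p_i$ by \eqref{param} satisfy $q_i\leq q$. Choose open sets $\Omega'=U_{l+1}\Subset U_l\Subset\dots\Subset U_0=\Omega''$ and functions $\eta_i\in C_0^\infty(U_i)$ with $0\leq\eta_i\leq1$ and $\eta_i=1$ on $U_{i+1}$.

Write $T_0:=[u]_{s,2}+\|f\|_{L^q(\Omega'')}$. Since $\alpha_0=s$, Proposition \ref{emb}(i) gives
\begin{equation}\label{ind}
\|u\|_{W^{\alpha_i,p_i}(U_i)}\leq KT_0
\end{equation}
for $i=0$. If \eqref{ind} holds for some $i\leq l$, then Proposition \ref{apriori} yields $\|\eta_i^2u\|_{W^{t,p_i}(\R^n)}\leq KT_0$. For $i<l$, this and \eqref{chain} give \eqref{ind} for $i+1$. For $i=l$, it gives \eqref{final}, with $K$ independent of $\rho$.

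\smallskip
\emph{Step 2: Approximation.} For general $A$ and $j\in\mathbb N$, let $A_j:=1$ on $\Delta_j:=\{|x-y|<1/j\}$ and $A_j:=A$ elsewhere. The set $\Delta_j$ is invariant under $(x,y)\mapsto(x+h,y+h)$, so $|\tau_hA_j|\leq|\tau_hA|$. Thus $A_j\in\mathcal L_0(\Lambda)$ satisfies \eqref{strip}, and it satisfies \eqref{T} with the same $\delta$ and $R$ as $A$.

Let $X$ be the closure of $W^{s,2}_c(\Omega'')$ in $W^{s,2}(\R^n)$. By Proposition \ref{emb}(i), it is a Hilbert space with norm $[\,\cdot\,]_{s,2}$. By \eqref{Phi}, the map $w\mapsto\langle A_j\Phi(Du+Dw),\cdot\,\rangle$ from $X$ to $X^*$ is Lipschitz and strongly monotone. Such a map is bijective, by the contraction principle \cite[Theorem 25.B]{Z}. Hence there is $w_j\in X$ such that $u_j:=u+w_j$ satisfies
\[
\langle A_j\Phi(Du_j),\varphi\rangle=\langle A\Phi(Du),\varphi\rangle\qquad\text{for all }\varphi\in X .
\]
In particular, $u_j$ is a weak solution of $L_{A_j}^\Phi u_j=f$ in $\Omega''$. Taking $\varphi=w_j$, we get
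\begin{align*}
\Lambda^{-2}[w_j]_{s,2}^2&\leq\langle A_j(\Phi(Du_j)-\Phi(Du)),w_j\rangle\\
&=\langle(A-A_j)\Phi(Du),w_j\rangle\leq\Lambda^2\|\chi_{\Delta_j}Du\|_{s,2}\,[w_j]_{s,2}.
\end{align*}
By dominated convergence, $[w_j]_{s,2}\to0$. By Proposition \ref{emb}(i), a subsequence of $(u_j)$ converges to $u$ almost everywhere. Step 1 uses the equation only in $\Omega''$, so each $u_j$ satisfies \eqref{final} with $K$ independent of $j$. Fatou's lemma now gives \eqref{final} for $u$.

\smallskip
\emph{Step 3: The case $t=s$.} If $p=2$, then \eqref{final} follows from Proposition \ref{emb}(i). If $p>2$, choose $\widetilde p\in(2,p)$ so close to $p$ that $\widetilde t:=s+\frac n{\widetilde p}-\frac np<\min\{2s,1\}$. The pairs $(\widetilde t,\widetilde p)$ and $(s,p)$ give the same exponent $q$. Choose an open set $V$ with $\Omega'\Subset V\Subset\Omega''$ and $\eta\in C_0^\infty(V)$ with $\eta=1$ on $\Omega'$. By Proposition \ref{emb}(ii) and the case already proved,
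\[
\|u\|_{W^{s,p}(\Omega')}\leq K\|\eta u\|_{W^{\widetilde t,\widetilde p}(\R^n)}\leq K\|u\|_{W^{\widetilde t,\widetilde p}(V)}\leq K\big([u]_{s,2}+\|f\|_{L^q(\Omega'')}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A coefficient that is VMO in $\Omega$ satisfies \eqref{T} for every $\delta>0$ with a suitable $R>0$. Hence Theorem \ref{quant} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The condition $\frac{np}{n+(2s-t)p}\leq m$ is equivalent to $t-\frac np\leq\beta$. So Theorem \ref{main} gives (i), and it gives (ii) for $p\geq2$. In the situation of (ii) it also gives $u\in W^{t',2}_{loc}(\Omega)$ for some $t'>t$, and the case $p<2$ follows by H\"older's inequality.

If $0<\beta<1$, then since $n>2s$ we can choose $t$ with $\max\{s,\beta\}<t<\min\{2s,1,\beta+\frac n2\}$. Part (i) and Proposition \ref{emb}(iii) give $u\in C^\beta_{loc}(\Omega)$. If $\beta\geq1$ and $\alpha\in(0,1)$, we apply this with $m$ replaced by the smaller exponent $\frac n{2s-\alpha}$.
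\end{proof}

\begin{rem}
The closing remark of \cite{NV} treats a second class of coefficients, taken from \cite{NH}: those for which $\tau_hA\to0$ as $h\to0$, locally uniformly in a strip around the diagonal of $\Omega\times\Omega$. In each open set $\Omega_0\Subset\Omega$, such a coefficient satisfies \eqref{T} for every $\delta>0$ with a suitable $R$. Theorem \ref{quant} therefore covers both classes at once. It also covers their products, for example $A(x,y)=a(x-y)A_0(x,y)$ with $A_0$ in VMO and $a$ even, measurable and bounded between positive constants.
\end{rem}

\end{document}
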